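\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dgrm}[1]{\ensuremath{\smash{\underset{\widetilde{\hphantom{#1}}}{#1}}\mathstrut}}
\newcommand{\calS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A product of cones and its application]
      {Localizations not generated by a set of maps --
       A product of cones and its application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 55U35; Secondary 55P60, 55P91}
\keywords{localization, diagrams of spaces, orbit, $\Sigma$-product}

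\begin{abstract}
A theorem of Chorny says that, in the equivariant homotopy theory of diagrams
of spaces, the functor collapsing every diagram to a point is not a
localization at a set of maps, provided that the index category has a proper
class of regular orbits. We give a short direct proof. For each set of maps we
write down a local diagram which is not contractible; it is a $\Sigma$-product
of cones. The same construction shows that the conclusion holds precisely when
the index category is not a groupoid, and that it holds for simplicial sets as
well.
\end{abstract}

\maketitle

\section*{Introduction}

The usual way to obtain a homotopy idempotent functor is to choose a set $S$ of
maps and to form the localization $L_S$ which inverts them. E.~Dror Farjoun
asked whether all homotopy idempotent functors on spaces arise in this way
\cite{Farjoun:v1}. C.~Casacuberta, D.~Scevenels and J.~Smith showed that they
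do if Vop\v enka's principle holds \cite{CSS}, and Casacuberta and B.~Chorny
carried this over to a wide class of combinatorial model categories \cite{ChC}.

Outside the combinatorial setting there are counterexamples which need no extra
axioms. Chorny \cite[Theorem~2.4]{PhDII} considered $D$-shaped diagrams of
topological spaces with the equivariant model structure of \cite{Farjoun}. His
theorem states that if $D$ has a proper class of regular orbits, then no set
$S$ makes $L_S\dgrm X$ contractible for all $\dgrm X$.

The argument in \cite{PhDII} is the only earlier one we know of. It constructs
an equivariant cellularization functor, using the generalized small object
argument and the properness theorem of \cite{PhDI}, and establishes two
universal properties of that functor. A homotopy fiber argument and a retract
argument (see Remark~\ref{rem:count}) then lead to a conflict with the count of
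orbits in cell complexes made in \cite{Chorny}.

In this paper we replace all of these steps by one explicit diagram. Take the
cone $\dgrm C$ on a non-contractible regular orbit, with a base point at the
bottom of the cone. Given a large cardinal $\kappa$, form a product of more
than $\kappa$ copies of $\dgrm C$, and let $\dgrm Z$ consist of the points with
at most $\kappa$ coordinates away from the base point. A diagram with at most
$\kappa$ points always lands in a product of cones inside $\dgrm Z$, so it
cannot tell $\dgrm Z$ from a point. Yet $\dgrm Z$ is not contractible, because
a contraction would have to lift the base point off the bottom of every cone,
and a path in $\dgrm Z$ moves at most $\kappa$ coordinates. From localization
theory we need only the fact that $L_S$ does not change a local object, up to
weak equivalence.

The construction also applies to simplicial sets and to every $D$ which is not
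a groupoid. This decides the case left open in \cite[Example~2.3]{PhDII}.

The ingredients have precedents. Subspaces of products defined by a bound on
the support are the $\Sigma$-products of general topology; see H.~Corson
\cite{Corson}. Testing a proposed generating set against one object built from
a larger cardinal is the way J.~D.~Christensen and M.~Hovey \cite{ChristHov}
and G.~Raptis \cite[Remark~4.7]{Raptis} disprove cofibrant generation, for the
absolute model structure on chain complexes and for the Str\o m model structure
respectively. Orbits were introduced by Dror Farjoun and A.~Zabrodsky
\cite{DZ}. We keep from \cite{PhDII} the notion of a regular orbit, and the
observation that a diagram is $S$-local as soon as the function complexes from
all domains and codomains of $S$ into it are contractible.

\subsection*{Organization of the paper}
Throughout, $D$ is an ordinary small category. Until Section~\ref{sec:other},
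$\calS$ is either of the categories allowed in Chorny's theorem: compactly
generated spaces, or J.~Smith's $I$-generated spaces. Products and subspaces
are formed in $\calS$. A \emph{diagram} is a functor $D\to\calS$, a space is
regarded as a constant diagram, and a \emph{point} of $\dgrm X$ is an element
of $\coprod_{d}\dgrm X(d)$. The $n$-simplices of the function complex
$\hom(\dgrm X,\dgrm Y)$ are the maps $\dgrm X\times|\Delta^n|\to\dgrm Y$.

An \emph{orbit} is a diagram whose colimit is a single point. The colimit is
computed on underlying sets, so that the orbits of a group are its homogeneous
spaces, as in \cite[\S1]{PhDI}; Remark~\ref{rem:wH} covers weak Hausdorff
colimits. The equivariant weak equivalences and fibrations are the maps which
$\hom(\dgrm O,-)$ turns into weak equivalences and Kan fibrations,
respectively, for all orbits $\dgrm O$. Accordingly, $\dgrm X$ is
\emph{contractible}, written $\dgrm X\simeq\ast$, when $\hom(\dgrm O,\dgrm X)$
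is contractible for all orbits $\dgrm O$.

Section~\ref{sec:construction} contains the construction of $\dgrm Z$ and its
two properties. In Section~\ref{sec:application} we deduce Chorny's theorem and
then extend it. Numbered references to \cite{PhDII} are to the arXiv version.

\section{Construction of a $\Sigma$-product of cones}\label{sec:construction}

\subsection{Preliminaries on homotopies and orbits}
A \emph{homotopy} is a map of diagrams $\dgrm X\times[0,1]\to\dgrm Y$, that is,
an edge of $\hom(\dgrm X,\dgrm Y)$. We use three immediate facts.
\begin{itemize}
\item[(a)] Every $\hom(\dgrm X,\dgrm Y)$ is a Kan complex, because a
topological simplex retracts onto each of its horns. So all diagrams are
fibrant, and two maps in the same component of $\hom(\dgrm X,\dgrm Y)$ are
joined by a homotopy.
\item[(b)] If $\id_{\dgrm Y}$ is homotopic to a map which factors through
$\ast$, then composition with the homotopy contracts $\hom(\dgrm X,\dgrm Y)$
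for every $\dgrm X$. In particular, $\dgrm Y\simeq\ast$.
\item[(c)] A map from an orbit to a constant diagram takes a single value,
since it factors through the colimit.
\end{itemize}

\subsection{Construction of $Z$}
For the rest of this section, fix a non-contractible orbit $\dgrm T$ with a
base point $b\colon\ast\to\dgrm T$. Let
\[
\dgrm C=(\dgrm T\times[0,1])/(\dgrm T\times\{1\})
\]
be its objectwise unreduced cone, and let $h\colon\dgrm C\to[0,1]$ be the
height. We identify $\dgrm T$ with $h^{-1}(0)$, so that $b$ is also a base
point of $\dgrm C$.

Fix a cardinal $\kappa\geq 2^{\aleph_0}$ and a set $\Lambda$ with
$|\Lambda|>\kappa$.

\begin{definition}
The \emph{support} of a point $z=(z_\alpha)$ of the product $\dgrm C^\Lambda$
is the set $\{\alpha\in\Lambda\mid z_\alpha\neq b\}$. Let
$\dgrm Z\subset\dgrm C^\Lambda$ consist of the points whose support has at most
$\kappa$ elements.
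\end{definition}

The structure maps of $\dgrm C$ preserve $b$, so those of $\dgrm C^\Lambda$ do
not enlarge supports, and $\dgrm Z$ is a subdiagram. For $A\subset\Lambda$ with
$|A|\leq\kappa$, we identify $\dgrm C^A$ with the subdiagram of $\dgrm Z$
formed by the points with support in $A$. Since $\kappa\cdot\kappa=\kappa$,
\begin{equation}\label{eq:small}
\text{any set of at most $\kappa$ points of $\dgrm Z$ lies in some
$\dgrm C^A$ with $|A|\leq\kappa$.}
\end{equation}

\subsection{Properties of $Z$}

\begin{proposition}[$Z$ looks contractible to small diagrams]\label{prop:small}
If a diagram $\dgrm B$ has at most $\kappa$ points, then
$\hom(\dgrm B,\dgrm Z)$ is contractible.
\end{proposition}

\begin{proof}
Each $\dgrm B\times|\Delta^n|$ has at most $\kappa$ points, so \eqref{eq:small}
gives a directed union
\[
\hom(\dgrm B,\dgrm Z)=\bigcup_{|A|\leq\kappa}\hom(\dgrm B,\dgrm C^A).
\]
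Sliding all coordinates in $A$ to the apex of the cone is a homotopy from the
identity of $\dgrm C^A$ to a map which factors through $\ast$. By (b), every
term of the union is contractible. A directed union of contractible Kan
complexes is contractible.
\end{proof}

\begin{proposition}[$Z$ is not contractible]\label{prop:large}
The wedge $\dgrm W=\bigvee_{\alpha\in\Lambda}\dgrm T$ is an orbit, and
$\hom(\dgrm W,\dgrm Z)$ is not connected.
\end{proposition}

\begin{proof}
In $\colim_D\dgrm W$ each summand becomes a single point, and the summands
share the base point. Hence $\dgrm W$ is an orbit.

Let $i\colon\dgrm W\to\dgrm Z$ be given on the summand $\alpha$ by the
inclusion $\dgrm T\subset\dgrm C^{\{\alpha\}}\subset\dgrm Z$. Suppose that
$\hom(\dgrm W,\dgrm Z)$ is connected. By (a), there is a homotopy
$H\colon\dgrm W\times[0,1]\to\dgrm Z$ from $i$ to the map whose coordinates are
all constant at $b$. Write $H_\alpha\colon\dgrm W\times[0,1]\to\dgrm C$ for the
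coordinates of $H$.

Pick any point $w$ of $\dgrm W$. By \eqref{eq:small}, the path
$t\mapsto H(w,t)$ lies in some $\dgrm C^A$ with $|A|\leq\kappa$. Choose
$\alpha\in\Lambda\setminus A$, so that $H_\alpha(w,t)=b$ for all $t$. For each
$t$, the map
\[
h\circ H_\alpha(-,t)\colon\dgrm W\longrightarrow[0,1]
\]
vanishes at $w$, and therefore vanishes everywhere by (c). Thus $H_\alpha$
takes its values in $h^{-1}(0)=\dgrm T$. Its restriction to the summand
$\alpha$ is then a homotopy $\dgrm T\times[0,1]\to\dgrm T$ from the identity to
the constant map at $b$. By (b), $\dgrm T$ is contractible, contrary to our
choice.
\end{proof}

\section{Application: No set of maps makes every diagram
contractible}\label{sec:application}

Let $S$ be a set of maps of diagrams. After choosing a cofibrant approximation
to each of them, we may assume that their domains and codomains are cofibrant.
A diagram $\dgrm Y$ is then $S$-\emph{local} if it is fibrant and
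$\hom(f,\dgrm Y)$ is a weak equivalence for every $f\in S$. The localization
$\dgrm X\to L_S\dgrm X$ is by definition an $S$-local equivalence with
$S$-local target. In any model category, an $S$-local equivalence between
$S$-local objects is a weak equivalence \cite[3.2.13]{Hirschhorn}. Hence
$L_S\dgrm Y\simeq\dgrm Y$ whenever $\dgrm Y$ is $S$-local.

\subsection{Chorny's theorem}

\begin{definition}[{\cite[2.1]{PhDII}}]
A \emph{regular} orbit is an orbit $\dgrm T$ which admits a base point
$\ast\to\dgrm T$.
\end{definition}

\begin{example}
For $D=(\bullet\to\bullet)$, take $\dgrm T=(\{-1,1\}\to\{1\})$ with base point
$1$. Its cone is the absolute value map $[-1,1]\to[0,1]$. So $\dgrm Z$ is the
coordinatewise absolute value map $[-1,1]^\Lambda\to[0,1]^\Lambda$, with both
cubes cut down to the points having at most $\kappa$ coordinates different
from $1$.
\end{example}

In the following statement, orbits are counted up to isomorphism.

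\begin{theorem}[{Chorny \cite[Theorem~2.4]{PhDII}}]\label{main-theorem}
Suppose that the small category $D$ has a proper class of regular orbits. Then
for every set $S$ of maps of $D$-diagrams there is a diagram $\dgrm Z$ with
$L_S\dgrm Z\not\simeq\ast$.
\end{theorem}

\begin{lemma}\label{lem:discrete}
If $D$ has a regular orbit which is not isomorphic to $\ast$, then it has a
non-contractible regular orbit.
\end{lemma}

\begin{proof}
Give every space of the orbit the discrete topology. The result $\dgrm T$ is
still a regular orbit, and some $\dgrm T(d)$ has at least two points. So the
identity of $\dgrm T$ differs from the constant map at the base point. Paths in
a discrete space are constant, so these two maps are not homotopic, and
$\hom(\dgrm T,\dgrm T)$ is not connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Lemma~\ref{lem:discrete} provides a non-contractible regular orbit $\dgrm T$.
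Choose $\kappa\geq2^{\aleph_0}$ so that every domain and codomain of a map in
$S$ has at most $\kappa$ points, and construct $\dgrm Z$ from $\dgrm T$ and
$\kappa$. It is fibrant by (a). For $f\in S$, the source and target of
$\hom(f,\dgrm Z)$ are contractible by Proposition~\ref{prop:small}, so this map
is a weak equivalence. Hence $\dgrm Z$ is $S$-local, and
$L_S\dgrm Z\simeq\dgrm Z\not\simeq\ast$ by Proposition~\ref{prop:large}.
\end{proof}

\subsection{Other index categories and other spaces}\label{sec:other}
The proof used only one orbit, and this makes it easy to determine the exact
range of the theorem.

\begin{theorem}\label{thm:groupoid}
Let $D$ be any small category, and let $\calS$ be as above or the category of
simplicial sets. A set $S$ of maps with $L_S\dgrm X\simeq\ast$ for all
$\dgrm X\in\calS^D$ exists if and only if $D$ is a groupoid.
\end{theorem}

\begin{proof}
Let $D$ be a groupoid. The underlying diagram of sets of an orbit (in each
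degree, in the simplicial case) is a quotient of a representable functor. So
the orbits have a set of representatives $\dgrm O$ up to isomorphism. Let $S$
consist of the maps $\emptyset\to\dgrm O$; the functor $L_S$ exists for any set
$S$ by \cite[\S6]{PhDI}. Orbits are cofibrant, so every $S$-local diagram is
contractible by definition.

Now suppose that $D$ is not a groupoid. A category in which all morphisms have
left inverses is a groupoid, so some $f\colon d\to e$ has no left inverse. On
the connected component $D_0$ of $d$, define a discrete diagram by
\[
\dgrm T(c)=\{b\}\sqcup\{u\colon d\to c\mid u\text{ has a left inverse}\}.
\]
A morphism $g$ preserves $b$; it sends $u$ to $gu$ if $gu$ has a left inverse,
and to $b$ otherwise. This is functorial, because $gu$ can have a left inverse
only if $u$ has one. Every $u$ is an image of $\id_d$, the morphism $f$ sends
$\id_d$ to $b$, and $D_0$ is connected. So $\dgrm T$ is a regular $D_0$-orbit.
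It is discrete and $\dgrm T(d)$ has at least two points, so it is not
contractible, as in Lemma~\ref{lem:discrete}.

Construct $\dgrm Z$ and $\dgrm W$ over $D_0$. On the other components of $D$,
extend $\dgrm Z$ by $\ast$ and $\dgrm W$ by $\emptyset$. Then $\dgrm W$ is a
$D$-orbit, and function complexes into $\dgrm Z$ may be computed over $D_0$.
So the conclusions of Propositions~\ref{prop:small} and~\ref{prop:large} hold
over $D$, and for topological spaces we finish as in the proof of
Theorem~\ref{main-theorem}.

For simplicial sets, use the objectwise singular complex $\Sing\dgrm Z$ and the
adjunction isomorphism
$\hom(\dgrm B,\Sing\dgrm Z)\cong\hom(|\dgrm B|,\dgrm Z)$. It shows that
$\Sing\dgrm Z$ is fibrant, and that it is $S$-local once $\kappa$ bounds the
number of points in the realizations of the domains and codomains of $S$. The
discrete orbit $\dgrm W$ is the realization of a discrete simplicial orbit, so
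$\Sing\dgrm Z$ is not contractible.
\end{proof}

\begin{example}
The category $D=(\bullet\quad\bullet\to\bullet)$ of \cite[Example~2.3]{PhDII}
is not a groupoid. Hence $\dgrm X\mapsto\ast$ is not a localization at a set of
maps, although $D$ has no regular orbit.
\end{example}

\begin{remark}\label{rem:wH}
If colimits are formed in compactly generated weak Hausdorff spaces, more
diagrams may qualify as orbits. Theorem~\ref{main-theorem} holds under this
reading too. Section~\ref{sec:construction} is unchanged, and so is the proof
of Theorem~\ref{thm:groupoid} when $D$ is not a groupoid.

Suppose, then, that $D$ is a groupoid with a regular orbit
$\dgrm O\not\cong\ast$. The set of components $\colim_D\ast$ is a retract of
$\colim_D\dgrm O=\ast$, so up to equivalence $D$ is a group $G$. If $G$ were
finite, its orbit relation on $\dgrm O$ would be a finite union of closed
graphs. The ordinary quotient $\dgrm O/G$ would then be weak Hausdorff, making
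$\dgrm O$ a transitive $G$-space with a fixed point, that is, a point. So $G$
is infinite. Its one-point compactification $\dgrm T=G\cup\{\infty\}$, based at
$\infty$, is a regular orbit in the wider sense, because $G$ is dense in it.
All paths in $\dgrm T$ are constant, so $\dgrm T$ is not contractible. It takes
the place of the orbit supplied by Lemma~\ref{lem:discrete}.
\end{remark}

\begin{remark}\label{rem:count}
What matters is the existence of a non-contractible orbit, and not the number
of orbits. Indeed, Theorem~\ref{main-theorem} would be false if $D$ were
allowed to carry a topology. For the multiplicative topological monoid $[0,1]$,
the cone on any non-empty discrete space, scaled towards its apex, is a regular
orbit. But $(x,t)\mapsto tx$ contracts every orbit equivariantly, so every
diagram which is local for the single map $\emptyset\to\ast$ is contractible.

The same distinction affects \cite[Lemma~2.6(2)]{PhDII}, which asserts that a
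$B$-colocal diagram is a retract of a complex with cells
$\dgrm B\times|\Delta^n|$, $\dgrm B\in B$. The retraction obtained there is one
up to homotopy only. For $D=(\bullet\to\bullet)$ and $B=\{\ast\}$, the orbit
$([0,1]\to\ast)$ is homotopy equivalent to $\ast$, hence $B$-colocal, whereas
the structure map of a retract of such a complex is a homeomorphism. Our proof
does not depend on that lemma.
\end{remark}

\end{document}
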